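\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}_{p,r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Eigenvalues and traces of nuclear operators on $L^p$]
{Eigenvalues and traces of nuclear operators on $L^p$ spaces and on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

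\begin{abstract}
Given a nuclear operator $T$ on $L^p$, $1<p<\infty$, we prove that
$\sum_n n^{-|1/2-1/p|}|\lambda_n(T)|$ is bounded by a multiple of the nuclear norm. This replaces the space $\ell^s$ in the theorem of Johnson, K\"onig, Maurey and Retherford by the Lorentz space $\ell^{s,1}$, and every sequence in $\ell^{s,1}$ occurs. More generally, for all $1\le p<\infty$ and $0<r\le1$ we determine which pairs of an eigenvalue sequence and a trace come from $r$-nuclear operators on $L^p$. The answer contains an optimal remainder estimate in the Grothendieck--Lidskii formula. As an application we obtain the sharp form of the eigenvalue estimate of Delgado, Ruzhansky and Tokmagambetov for operators given by global symbols on a manifold with boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an operator on a compact manifold $M$ with boundary. Delgado, Ruzhansky and Tokmagambetov \cite[Theorem 3.1]{DRT} gave a condition on the global symbol of $A$ under which $A$ is $r$-nuclear on $L^p(M)$, and derived from it an estimate for the eigenvalues and a trace formula. In this paper we find exactly what such a condition says about the eigenvalues and the trace. The main part of the work concerns arbitrary $r$-nuclear operators on $L^p$ spaces.

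To describe the results we fix some notation. All spaces are complex. For $0<r\le1$, an operator $T$ on a Banach space is \emph{$r$-nuclear} if
\begin{equation}\label{rep}
Tf=\sum_{j=1}^\infty\theta_j\langle f,g_j\rangle f_j,\qquad
\|f_j\|,\|g_j\|\le1,\quad \theta_j\ge0,\quad \sum_j\theta_j^r<\infty ,
\end{equation}
where the $g_j$ lie in the dual space. The infimum of $(\sum\theta_j^r)^{1/r}$ is denoted by $n_r(T)$. For $r=1$ one speaks of nuclear operators. Since $L^p$ has the approximation property, the trace $\Tr T=\sum\theta_j\langle f_j,g_j\rangle$ of a nuclear operator on $L^p$ is independent of the representation \cite{Gr55}. We write $\lambda(T)=(\lambda_n(T))_{n\ge1}$ for the non-zero eigenvalues, repeated according to algebraic multiplicity, listed in any order of non-increasing modulus, and followed by zeros if there are finitely many. Throughout,
\[
\frac1p+\frac1q=1,\qquad \alpha=\Big|\frac12-\frac1p\Big|,\qquad \frac1s=\frac1r-\alpha .
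\]
The eigenvalue estimate in \cite{DRT} rests on the following result of Johnson, K\"onig, Maurey and Retherford.

\begin{thm}[\cite{JKMR}]\label{THM:JKMR}
If $T$ is $r$-nuclear on $L^p$, then $\|\lambda(T)\|_{\ell^s}\le Cn_r(T)$.
\end{thm}

For $r<1$ more is known. By results of K\"onig and Carl (see \cite[Section 2.c]{Ko} and \cite{Ca}), the eigenvalues then lie in the Lorentz space $\ell^{s,r}$, whose quasi-norm on sequences of non-increasing modulus is
\[
\|\lambda\|_{s,r}=\Big(\sum_{n}n^{r/s-1}|\lambda_n|^r\Big)^{1/r}
=\Big(\sum_{n}n^{-\alpha r}|\lambda_n|^r\Big)^{1/r}.
\]
The case $r=1$ is different. On $L^1$ the Lorentz estimate is false, because every square summable sequence is the eigenvalue sequence of a nuclear operator, as shown by Kaiser and Retherford \cite{KR}. For $r=1$ and $1<p<\infty$ we know of no estimate better than Theorem \ref{THM:JKMR}. We will prove that
\begin{equation}\label{endpoint}
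\sum_{n=1}^\infty n^{-|\frac12-\frac1p|}\,|\lambda_n(T)|\le C_p\,n_1(T),\qquad 1<p<\infty .
\end{equation}
Thus $\lambda(T)\in\ell^{s,1}$, which is a proper subspace of $\ell^s$ when $p\ne2$.

As for the trace, the Grothendieck--Lidskii formula $\Tr T=\sum\lambda_n(T)$ holds for $r\le\frac23$ by \cite{Gr55}, and more generally for $s\le1$ by Reinov and Latif \cite{RL}. Counterexamples beyond this range go back to the constructions of Enflo \cite{En} and Davie \cite{Da}. See \cite{CDR} for recent applications of these results on compact manifolds.

We treat the eigenvalues and the trace together. For a sequence $\lambda$ of non-increasing modulus and $\tau\in\C$, put
\begin{equation}\label{defE}
\tau_n=\tau-\sum_{j<n}\lambda_j,\qquad
\cE(\lambda,\tau)=\Big(\sum_{n=1}^\infty n^{-\alpha r}\Big(|\lambda_n|+\frac{|\tau_n|}{n}\Big)^r\Big)^{1/r}.
\end{equation}
Suppose that
\begin{equation}\label{range}
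1\le p<\infty,\qquad p\neq2,\qquad 0<r\le1,\qquad (p,r)\ne(1,1).
\end{equation}
Theorems \ref{THM:main} and \ref{THM:conv} say that on every infinite-dimensional $L^p$ space
\[
\inf\{n_r(T):\ \lambda(T)=\lambda,\ \Tr T=\tau\}\asymp\cE(\lambda,\tau),
\]
with constants depending only on $p$ and $r$, where $\inf\emptyset=\infty$. The two cases omitted in \eqref{range} are settled in Remark \ref{REM:rest} with the help of known theorems. The new points are the inequality \eqref{endpoint}, the estimate of the remainders $\tau_n$ at the critical index $s=1$, and the construction of operators with exactly prescribed eigenvalues and trace. At $s=1$ the answer depends on the arguments of the eigenvalues as well as on their moduli. A condition of a similar kind occurs in Kalton's work on commutators in Hilbert space \cite{Ka}.

The proof of \eqref{endpoint} starts from trace duality and Lewis' change of density \cite{Le}. We use a different density for each dyadic number of eigenvalues. After a small proportion of the dimensions is discarded, the different scales can be made orthogonal, and they can then be summed without loss. For $r<1$ we use Grothendieck's method of Fredholm determinants; determinants have also been used recently to control partial sums of eigenvalues in \cite{APRS}. In the converse direction we borrow from \cite{En,Da} the idea of passing the trace along blocks of growing size, and combine it with the companion linearisation of matrix polynomials \cite{GLR}.

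In Section \ref{SEC:ex} we show that the operators with prescribed eigenvalues and trace can be found within the symbol class of \cite{DRT}.

\section{Global symbols and auxiliary estimates}\label{SEC:prelim}

In this section we recall the setting of \cite{DRT} and prepare the estimates needed later. We write $L^p=L^p(\Omega,\mu)$, where $\mu$ is $\sigma$-finite, and
\[
I_k=\{n\in\N:\ 2^k\le n<2^{k+1}\},\qquad k\ge0 .
\]
Unless otherwise stated, constants $C$ depend only on $p$ and $r$.

\subsection{$L$-symbols}
Let $L$ be a pseudo-differential operator in the interior of $M$, with boundary conditions for which its spectrum is discrete. Let $\{u_\xi\}_{\xi\in\mI}$ and $\{v_\xi\}_{\xi\in\mI}$ be biorthogonal Riesz bases of $L^2(M)$ consisting of eigenfunctions of $L$ and $L^*$. As in the examples of \cite{DRT}, their $L^2$ norms need only be comparable to $1$. They form a \emph{WZ-system} if $|u_\xi|$ and $|v_\xi|$ are bounded below by $c\langle\xi\rangle^{-N}$, where $\langle\xi\rangle$ is comparable to a fixed positive power of one plus the modulus of the eigenvalue. The test space $C_L^\infty(M)$ consists of the functions whose coefficients $\widehat f(\xi)=\int_Mf\,\overline{v_\xi}\,dx$ decay faster than every power of $\langle\xi\rangle$.

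A continuous operator $A$ on $C_L^\infty(M)$ has the $L$-symbol $\sigma_A(x,\xi)=u_\xi(x)^{-1}Au_\xi(x)$, and $Af=\sum_\xi\widehat f(\xi)\sigma_A(\cdot,\xi)u_\xi$. The hypothesis of \cite[Theorem 3.1]{DRT} on $L^p(M)$ is the finiteness of
\[
[A]_{p,r}=\Big(\sum_{\xi\in\mI}\|\sigma_A(\cdot,\xi)u_\xi\|_{L^p}^r\|v_\xi\|_{L^q}^r\Big)^{1/r}.
\]
In that case the series for $Af$ is an $r$-nuclear representation on $L^p(M)$, so that
\begin{equation}\label{symb}
n_r(A)\le[A]_{p,r},\qquad
\Tr A=\sum_{\xi\in\mI}\int_M\sigma_A(x,\xi)u_\xi(x)\overline{v_\xi(x)}\,dx .
\end{equation}

\subsection{The quantity $\cE$}
The finiteness of \eqref{defE} can be described as follows.

\begin{lem}\label{LEM:hardy}
\begin{itemize}
\item[(i)] If $s>1$, then $\cE(\lambda,\tau)\asymp\|\lambda\|_{s,r}+|\tau|$.
\item[(ii)] If $s<1$, then $\cE(\lambda,\tau)<\infty$ if and only if $\lambda\in\ell^{s,r}$ and $\tau=\sum\lambda_n$.
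\item[(iii)] If $s=1$, then $\cE(\lambda,\tau)<\infty$ if and only if $\lambda\in\ell^{1,r}$, $\tau=\sum\lambda_n$ and
\begin{equation}\label{crit}
\sum_{n=1}^\infty\frac1n\Big|\sum_{j\ge n}\lambda_j\Big|^r<\infty .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Both $\|\lambda\|_{s,r}$ and $|\tau|$ are at most $\cE(\lambda,\tau)$, so we may assume $\lambda\in\ell^{s,r}$. Put $\epsilon=1-1/s$, $x_k=2^{k/s}|\lambda_{2^k}|$ and $y_k=2^{-k\epsilon}\max_{n\in I_k}|\tau_n|$. Then
\[
\sum_kx_k^r\asymp\|\lambda\|_{s,r}^r,\qquad \sum_nn^{-\alpha r-r}|\tau_n|^r\le\sum_ky_k^r .
\]
If $\epsilon>0$, we use $y_k\le2^{-k\epsilon}|\tau|+\sum_{l\le k}2^{(l-k)\epsilon}x_l$. If $\epsilon<0$ and $\tau=\sum\lambda_n$, we use $y_k\le\sum_{l\ge k}2^{(l-k)\epsilon}x_l$. Since $t\mapsto t^r$ is subadditive, these give (i) and the sufficiency in (ii).

If $s\le1$, then $\lambda\in\ell^1$, so $\tau_n$ converges. Also $\alpha r+r\le1$, so the limit must be zero when $\cE(\lambda,\tau)$ is finite. Finally, $\alpha r+r=1$ when $s=1$, which gives (iii).
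\end{proof}

\subsection{Changes of density}
In this subsection $2<p<\infty$, so that $\alpha=\frac12-\frac1p$. We fix subspaces $E_0,\dots,E_K$ of $L^p$ with $\dim E_k=2^k$. No constant will depend on $K$.

Lewis' theorem \cite{Le} states that an $n$-dimensional subspace $E\subset L^p$ has a basis $e_1,\dots,e_n$ which is orthonormal in $L^2(\rho^{2\alpha}d\mu)$, where $\rho=(\sum|e_i|^2)^{p/2}$. (Over $\C$, as over $\mathbb R$, one maximises the modulus of the determinant of the basis subject to $\int\rho=n$.) Thus
\begin{equation}\label{lewis}
\int\rho\,d\mu=n,\qquad |f|\le\rho^{1/p}\|\rho^\alpha f\|_2\quad\text{for } f\in E,
\end{equation}
the inequality being that of Cauchy and Schwarz.

\begin{lem}\label{LEM:w}
There are a measurable set $\Omega_0$, outside which the elements of all $E_k$ vanish, and measurable functions $w_k:\Omega_0\to\{2^l:l\in\Z\}$ such that
\begin{itemize}
\item[(i)] $\int w_k\,d\mu\le10\cdot2^k$;
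\item[(ii)] $\frac12(\frac32)^{k-j}\le w_k/w_j\le4^{k-j}$ for $j<k$;
\item[(iii)] $|h|\le w_k^{1/2}\|h\|_2$ for all $h$ in the space $F_k:=w_k^\alpha E_k\subset L^2(\Omega_0)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho_k$ satisfy \eqref{lewis} for $E_k$, let $\Omega_0=\{\sum\rho_k>0\}$, and put
\[
\tilde\rho_k=\sum_{j\le k}(3/2)^{k-j}\rho_j+\sum_{j>k}4^{k-j}\rho_j .
\]
Then $\int\tilde\rho_k\le5\cdot2^k$ and $\frac32\tilde\rho_k\le\tilde\rho_{k+1}\le4\tilde\rho_k$. Let $w_k$ be the least integer power of $2$ which is at least $\tilde\rho_k$. This gives (i) and (ii). By H\"older's inequality, multiplication by $w_k^\alpha$ is bounded from $L^p$ to $L^2$. As $w_k\ge\rho_k$, \eqref{lewis} gives $|f|\le w_k^{1/p}\|w_k^\alpha f\|_2$ on $E_k$, which is (iii).
\end{proof}

Functions on $\Omega_0$ will be extended by zero when necessary. The next lemma is an analogue of Paley's inequality for bounded orthonormal systems.

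\begin{lem}\label{LEM:syn}
For all $h_k\in F_k$ we have
\[
\Big\|\sum_kw_k^{-\alpha}h_k\Big\|_p^p\le C\sum_k\|h_k\|_2^p .
\]
\end{lem}

\begin{proof}
Put
\[
\varphi_k=w_k^{-\alpha}h_k,\qquad t_k^p=\sum_{j\le k}(3/4)^{k-j}\|h_j\|_2^p,\qquad H_k=t_kw_k^{1/p},
\]
and discard the initial indices for which $t_k=0$. By Lemma \ref{LEM:w},
\begin{equation}\label{geom}
|\varphi_k|\le H_k,\qquad H_k^p\ge\tfrac12(9/8)^{k-j}H_j^p\quad(j<k).
\end{equation}
The function $Y=(\sum_k|\varphi_k|^2H_k^{p-2})^{1/p}$ satisfies
\[
\int Y^pd\mu=\sum_kt_k^{p-2}\|h_k\|_2^2\le\sum_kt_k^p\le4\sum_k\|h_k\|_2^p .
\]
Where $Y=0$, all $\varphi_k$ vanish. At a point where $Y>0$ we have
\[
|\varphi_k|\le Y\min\{H_k/Y,\ (H_k/Y)^{1-p/2}\}.
\]
By \eqref{geom}, each interval $[2^l,2^{l+1})$ contains at most $C$ of the numbers $H_k/Y$. Since $p>2$, summation gives $\sum_k|\varphi_k|\le CY$, and the lemma follows.
\end{proof}

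An estimate in the opposite direction holds on large subspaces of the $F_k$.

\begin{lem}\label{LEM:ana}
For every integer $m\ge1$ there are subspaces $G_k\subset F_k$, of codimension at most $2^{k-m}$ in $F_k$, such that the orthogonal projections $Q_k$ of $L^2(\Omega_0)$ onto $G_k$ satisfy
\[
\sum_k2^{-k\alpha p}\|Q_k(w_k^\alpha f)\|_2^p\le Cm\|f\|_p^p,\qquad f\in L^p .
\]
\end{lem}

\begin{proof}
Let $d=2m+8$. By Lemma \ref{LEM:w}(ii), for $j<k$ the ratio $w_k/w_j$ takes only the values $2^l$ with $0\le l\le2(k-j)$. Let $G_k$ consist of the elements of $F_k$ orthogonal to all the spaces
\[
\mathbf 1_{\{w_k=2^lw_j\}}F_j,\qquad j<k,\quad j\equiv k \ (\mathrm{mod}\ d),\quad 0\le l\le2(k-j).
\]
Its codimension is at most $\sum_{i\ge1}(2id+1)2^{k-id}\le12d\,2^{k-d}\le2^{k-m}$.

Put $\phi_k=w_k/(10\cdot2^k)$, so that $\int\phi_k\le1$, and let $k$ run over one residue class modulo $d$. The ratio $\phi_k/\phi_j$ is constant on each set $\{w_k=2^lw_j\}$. Hence, \emph{for every real $t$, the spaces $\phi_k^{it}G_k$ are mutually orthogonal.}

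We now interpolate in the manner of Stein \cite{St}. Let $\|f\|_p=1$, let $h_k\in G_k$ be unit vectors, and let $c_k>0$ satisfy $\sum c_k^q=1$. On the strip $0\le\operatorname{Re}z\le1$ consider
\[
\Theta(z)=\sum_kc_k^{q(1+z)/2}\int_{\Omega_0\cap\{f\neq0\}}\phi_k^{z/2}\,|f|^{p(1-z)/2}\,(\sgn f)\,\overline{h_k}\,d\mu .
\]
The integrands are dominated by $(\phi_k^{1/2}+|f|^{p/2})|h_k|\in L^1$. So $\Theta$ is bounded and continuous on the strip and holomorphic inside. For $\operatorname{Re}z=0$ the integrals are coefficients of a function of $L^2$ norm at most $1$ with respect to an orthonormal system, and $|\Theta(z)|\le1$ by Bessel's inequality. For $\operatorname{Re}z=1$ each integral has modulus at most $\|\phi_k^{1/2}\|_2\le1$, and again $|\Theta(z)|\le1$. The three lines theorem at $z=2\alpha=1-2/p$ gives
\[
\Big|\sum_kc_k\int\phi_k^\alpha f\,\overline{h_k}\,d\mu\Big|\le1 .
\]
Taking the supremum over $c_k$ and $h_k$ we get $\sum_k\|Q_k(\phi_k^\alpha f)\|_2^p\le1$. It remains to add up the $d$ residue classes.
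\end{proof}

\subsection{Fredholm determinants}
We return to general $p$. For an operator \eqref{rep}, Grothendieck's determinant
\begin{equation}\label{fred}
D(z)=1+\sum_{n\ge1}d_n(-z)^n,\qquad
d_n=\sum_{j_1<\dots<j_n}\theta_{j_1}\cdots\theta_{j_n}\det\big(\langle f_{j_a},g_{j_b}\rangle\big)_{a,b=1}^n,
\end{equation}
is entire, and its zeros, with multiplicities, are the reciprocals of the non-zero eigenvalues \cite{Gr56}. Note that $D'(0)=-\Tr T$. We need the following standard variant of Hadamard's inequality.

\begin{lem}\label{LEM:had}
If $\|f_a\|_p\le1$ and $\|g_b\|_q\le1$, then $|\det(\langle f_a,g_b\rangle)_{a,b=1}^n|\le n^{\alpha n}$.
\end{lem}

\begin{proof}
By symmetry we may assume $2\le p\le\infty$. Put $\rho=\sum_b|g_b|^q$ and work on $\{\rho>0\}$. Then $\|\rho^\alpha f_a\|_2\le n^\alpha$ by H\"older's inequality. Since $2-2\alpha q=q$, we also have $\|\rho^{-\alpha}g_b\|_2^2\le\int|g_b|^q\le1$. A determinant of inner products in a Hilbert space is bounded by the product of the norms of the $2n$ vectors involved.
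\end{proof}

We also recall Jensen's inequality and Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}. Let $D$ be entire, $D(0)=1$, and $|D|<e^H$ on $|z|\le R$, where $H>1$. Then $D$ has at most $H/\log2$ zeros $z_j$ in $|z|\le R/2$, and, with an absolute constant,
\begin{equation}\label{landau}
\Big|D'(0)+\sum_{|z_j|\le R/2}z_j^{-1}\Big|\le CH/R .
\end{equation}

Finally, we shall use the principle of related operators \cite[Section 3.3]{Pi}: if $U$ and $V$ are bounded and one of them is compact, then $UV$ and $VU$ have the same non-zero eigenvalues with the same multiplicities.

\section{Distribution of eigenvalues and traces}

We now prove the main results, beginning with the upper estimate.

\begin{thm}\label{THM:main}
Assume \eqref{range}. Every $r$-nuclear operator $T$ on $L^p$ satisfies
\[
\sum_{n=1}^\infty n^{-\alpha r}\Big(|\lambda_n(T)|+\frac1n\Big|\Tr T-\sum_{j<n}\lambda_j(T)\Big|\Big)^r\le C_{p,r}\,n_r(T)^r .
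\]
\end{thm}

\begin{proof}
We may assume $T\ne0$. Fix a representation \eqref{rep}, and write $\lambda_n=\lambda_n(T)$ and $\tau=\Tr T$.

\smallskip
\emph{The case $r=1$.} Here $s>1$ and $|\tau|\le n_1(T)$, so by Lemma \ref{LEM:hardy}(i) it suffices to prove \eqref{endpoint}. The transpose of $T$ is nuclear on $L^q$ with the same nuclear norm and eigenvalues. Hence we may assume $2<p<\infty$.

Take any $K$ with $\lambda_{2^K}\ne0$. By the Riesz theory and the Jordan form, for each $k\le K$ there is an invariant subspace $E_k$ of dimension $2^k$ on which $T$ has the eigenvalues $\lambda_1,\dots,\lambda_{2^k}$. Let $w_k$ and $F_k$ be given by Lemma \ref{LEM:w}. The operator
\[
T_kh=w_k^\alpha\,T(w_k^{-\alpha}h)
\]
on the Hilbert space $F_k$ is similar to $T|_{E_k}$. Let $a_1(T_k)\ge a_2(T_k)\ge\dots$ be its singular values.

Fix $m\ge1$ and take $Q_k$ from Lemma \ref{LEM:ana}. Choose unitary operators $U_k$ on $F_k$ such that $\Tr(U_kQ_kT_k)$ equals the trace norm $\|Q_kT_k\|_{S_1}$. By Lemmas \ref{LEM:syn} and \ref{LEM:ana}, the operator
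\[
Sf=\sum_k2^{-k\alpha}w_k^{-\alpha}U_kQ_k(w_k^\alpha f)
\]
has norm at most $Cm^{1/p}$ on $L^p$. For $h\in F_k$ we have
\[
U_kQ_kT_kh=\sum_j\theta_j\langle w_k^{-\alpha}h,g_j\rangle\,U_kQ_k(w_k^\alpha f_j).
\]
Taking traces on $F_k$ and summing over $k$, we obtain
\[
\sum_k2^{-k\alpha}\|Q_kT_k\|_{S_1}=\sum_j\theta_j\langle Sf_j,g_j\rangle\le Cm^{1/p}\sum_j\theta_j .
\]
The rank of $T_k-Q_kT_k$ is at most $2^{k-m}$. Therefore
\begin{equation}\label{tails}
\sum_k2^{-k\alpha}\sum_{i>2^{k-m}}a_i(T_k)\le Cm^{1/p}\sum_j\theta_j\qquad\text{for all } m\ge1 .
\end{equation}
Note that the operators $T_k$ do not depend on $m$.

Let $n=2^k$. We have $|\lambda_n|^n\le|\det T_k|=\prod_ia_i(T_k)$ and $n!\ge(n/e)^n$. The inequality of arithmetic and geometric means gives
\[
n|\lambda_n|\le e\sum_{i=1}^n\frac in\,a_i(T_k)\le e\sum_{m\ge1}2^{-m}\sum_{i>2^{k-m}}a_i(T_k).
\]
In the last step we used that, for $0<x\le1$, the sum of those $2^{-m}$, $m\ge1$, which are less than $x$ is at least $x$. Together with \eqref{tails} this yields
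\[
\sum_{k\le K}2^{k(1-\alpha)}|\lambda_{2^k}|\le C\sum_{m\ge1}2^{-m}m^{1/p}\sum_j\theta_j\le C\sum_j\theta_j .
\]
The left side dominates $\sum_{n<2^{K+1}}n^{-\alpha}|\lambda_n|$. Since $K$ and the representation were arbitrary, \eqref{endpoint} follows.

\smallskip
\emph{The case $r<1$.} Arrange the $\theta_j$ in non-increasing order. Choose $1<a<1/r<b$, put $\kappa(t)=\min(t^a,t^b)$, and define $\nu_n=\sup_j\theta_j\kappa(j/n)$. Then $\nu_n\ge\theta_n$, the sequence $n^a\nu_n$ is non-increasing, and $n^b\nu_n$ is non-decreasing. Comparing $\theta_j$ with the $\theta_i$ for $j/2<i\le j$ gives $\nu_n^r\le C\sum_ii^{-1}\theta_i^r\kappa(i/n)^r$. Since $ar<1<br$, we have $\sum_n\kappa(i/n)^r\le Ci$. Hence
\begin{equation}\label{nu}
\sum_n\nu_n^r\le C\sum_j\theta_j^r .
\end{equation}

Put $\delta_n=n^\alpha\nu_n$. The monotonicity properties of $\nu_n$ give
\[
\sum_j\log\Big(1+\frac{\nu_j}{\nu_n}\Big)\le\sum_{j\le n}\log\big(1+(n/j)^b\big)+\sum_{j>n}(n/j)^a\le Cn .
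\]
By Lemma \ref{LEM:had}, the coefficients in \eqref{fred} therefore satisfy
\[
|d_n|\le n^{\alpha n}\nu_n^n\prod_j(1+\nu_j/\nu_n)\le(C\delta_n)^n .
\]
Moreover, $\delta_j/\delta_n\le(n/j)^b$ for $j\le n$, and $\delta_j/\delta_n\le(n/j)^{1/2}$ for $j>n$, because $a-\alpha>\frac12$. Using $(x/j)^j\le e^x$, we find for $|z|\le2/\delta_n$ that
\[
|D(z)|\le1+\sum_{j\le n}(Cn/j)^{bj}+\sum_{j>n}2^{-j}(Cn/j)^{j/2}<e^{C'n}.
\]
Let $N_n$ be the number of $j$ with $|\lambda_j|\ge\delta_n$. Jensen's inequality and \eqref{landau} give
\begin{equation}\label{count}
N_n<C_0n,\qquad\Big|\tau-\sum_{j\le N_n}\lambda_j\Big|\le Cn\delta_n ,
\end{equation}
with an integer $C_0$. For $j\ge C_0$ it follows that $|\lambda_j|\le\delta_{\lfloor j/C_0\rfloor}\le C\delta_j$. For $j<C_0$ we have $|\lambda_j|\le\sum_i\nu_i\le C\delta_1\le C\delta_j$ as well.

The sums $\sum_{j\le N_n}\lambda_j$ and $\sum_{j<n}\lambda_j$ differ by at most $C_0n$ terms, each of modulus at most $\max(\delta_n,|\lambda_n|)\le C\delta_n$. So \eqref{count} gives
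\[
|\lambda_n|+|\tau_n|/n\le C\delta_n=Cn^\alpha\nu_n ,
\]
and \eqref{nu} completes the proof.
\end{proof}

For $p=2$, \eqref{endpoint} is Weyl's inequality. In view of \eqref{symb} we obtain the following strengthening of \cite[Theorem 3.1 and Corollary 3.2]{DRT}.

\begin{cor}\label{COR:symb}
Assume \eqref{range}, and let $A$ be a continuous operator on $C_L^\infty(M)$ with $[A]_{p,r}<\infty$. Then the eigenvalues of $A$ on $L^p(M)$ and the trace \eqref{symb} satisfy
\[
\|\lambda(A)\|_{s,r}\le\cE(\lambda(A),\Tr A)\le C_{p,r}[A]_{p,r}.
\]
\end{cor}

\begin{rem}
For $p\neq2$, the inequality \eqref{endpoint} holds on $\ell^p$ and on $\ell^q$, but fails on $\ell^p\oplus\ell^q$. On that space $(\pm\lambda_n)$ is the eigenvalue sequence of a nuclear operator for every positive $\lambda\in\ell^s$, $1/s=1-\alpha$. This example is due to Kaiser and Retherford; see \cite[Theorem D and Section 9]{DKO}. In particular, \eqref{endpoint} cannot be deduced from the bound $Cn^\alpha$ for the distance of $n$-dimensional subspaces to Hilbert space.
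\end{rem}

We turn to the converse. Its algebraic part is contained in the next proposition.

\begin{prop}\label{PROP:matrix}
Assume \eqref{range} and $0<\cE(\lambda,\tau)<\infty$. There are numbers $\beta_k>0$ with $\beta_{k+1}\asymp\beta_k$ and
\begin{equation}\label{beta}
\sum_{k\ge0}2^k(2^{-k\alpha}\beta_k)^r\le C\,\cE(\lambda,\tau)^r,
\end{equation}
and a matrix $\bT=(t_{ab})$ indexed by $\Gamma\times\N$, where $\Gamma$ is a fixed finite set, with the following properties.
\begin{itemize}
\item[(i)] Each column with index in $\Gamma\times I_k$ is a sum of at most $C$ vectors. Each of these is supported in one block $\{\gamma\}\times I_l$ with $|l-k|\le C$, and has there the form
\begin{equation}\label{atom}
n\mapsto c\,\zeta^n,\qquad \zeta^{2^l}=1,\quad|c|\le C2^{-k/2}\beta_k .
\end{equation}
\item[(ii)] One diagonal entry equals $\tau$, and the others vanish.
\item[(iii)] For $\omega\ne0$ and $m\ge1$, the kernel of $(\bT-\omega)^m$ in the space of all sequences has dimension $\#\{n:\lambda_n=\omega\}$ and consists of finitely supported sequences.
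\end{itemize}
\end{prop}

\begin{proof}
Put $c_k=2^{-k}\tau_{2^k}$ and $b_k=|\lambda_{2^k}|+|c_k|$. For $2^{k-1}<n\le2^k$ we have $b_k\le2(|\lambda_n|+|\tau_n|/n)$. Hence $\sum_k(2^{k/s}b_k)^r\le C\cE(\lambda,\tau)^r$. The numbers
\[
\beta_k=2^{-k/s}\sup_l2^{-|k-l|}2^{l/s}b_l\ \ge\ b_k
\]
then satisfy \eqref{beta} and $\beta_{k+1}\asymp\beta_k$.

We say that a matrix indexed by $\N$ has \emph{order $i$} if each column with index in $I_k$ has at most $C$ non-zero entries, all of modulus at most $C\beta_k^i$ and all in rows from blocks $I_l$ with $|l-k|\le C$. Orders add under multiplication.

\smallskip
\emph{Step 1: a matrix polynomial.} Let $X=\diag(\lambda_n)$, and let $\Pi_n$ be the projection onto the $n$th coordinate. We have $c_0=\tau$, and the mean of $\lambda$ over $I_k$ is $c_k-2c_{k+1}$. This mean is also the value on $I_k$ of the diagonal matrix
\[
\tau\Pi_1+\sum_{k\ge1}\sum_{n\in I_k}c_k(\Pi_n-\Pi_{\lfloor n/2\rfloor}).
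\]
The numbers $x_n=\operatorname{Re}(\lambda_n-c_k+2c_{k+1})$, $n\in I_k$, have sum zero and modulus at most $2\beta_k$. Enumerate $I_k$ as $n_1,n_2,\dots$, choosing the next term of sign opposite to the current partial sum whenever that sum is non-zero. Then all the partial sums $y_i=x_{n_1}+\dots+x_{n_i}$ have modulus at most $2\beta_k$, and
\[
\sum_{n\in I_k}x_n\Pi_n=\sum_{i<2^k}y_i(\Pi_{n_i}-\Pi_{n_{i+1}}).
\]
The imaginary parts are treated in the same way.

Thus $X-\tau\Pi_1$ is a sum of multiples of $\Pi_u-\Pi_v$, taken over the edges $uv$ of a loopless multigraph on $\N$ of degree at most $7$. An edge meeting $I_k$ has a coefficient of modulus at most $C\beta_k$, and its other end lies in $I_k$ or $I_{k\pm1}$. Colour the edges greedily with $13$ colours so that edges of the same colour are disjoint. On each edge use
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}
=\frac12\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+\frac12\begin{pmatrix}1&-1\\1&-1\end{pmatrix},
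\]
where both summands have square zero. We obtain $X=\tau\Pi_1+N_1+\dots+N_{26}$, where each $N_t$ has order $1$ and $N_t^2=0$. Define
\begin{equation}\label{poly}
P(z)=(I-zX)(I+zN_1)\cdots(I+zN_{26})=I-\sum_{i=1}^{27}z^iB_i .
\end{equation}
Then $B_i$ has order $i$, and $B_1=\tau\Pi_1$.

\smallskip
\emph{Step 2: factorisations of the identity.} Call a matrix \emph{of Fourier type} if it is block diagonal with respect to the $I_k$, and each column of the $k$th block has the form $n\mapsto c\zeta^n$ with $|c|=2^{-k/2}$ and $\zeta^{2^k}=1$. For $N=2^k\ge2$ consider the matrices
\[
\cF=(N^{-1/2}e^{2\pi iab/N})_{a,b\in I_k},\qquad W=\diag(e^{\pi ia^2/N})_{a\in I_k}.
\]
The Gauss sum $\sum_{a\bmod N}e^{\pi ia^2/N}=e^{\pi i/4}\sqrt N$ gives
\[
(\cF W\cF)_{ab}=e^{\pi i/4}N^{-1/2}e^{-\pi i(a+b)^2/N}=e^{\pi i/4}\,\overline{(W\cF W)_{ba}} .
\]
Since $W\cF W$ is unitary, $(e^{-\pi i/12}\cF W)^3=I$. Also $\cF\cF^{-1}=I$. On $I_0$ we take all factors equal to $1$. The identity is thus a product of two, and also of three, matrices of Fourier type. Hence for every $i\ge2$ we can write
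\[
I=R_{i,i}\cdots R_{i,2}R_{i,1}
\]
with all $R_{i,j}$ of Fourier type. We also set $R_{1,1}=I$.

\smallskip
\emph{Step 3: linearisation.} Let $\Delta$ be the diagonal matrix equal to $\beta_k$ on $I_k$. It commutes with the $R_{i,j}$. Let $\Gamma=\{(i,j):1\le j\le i\le27\}$. For a family $x=(x_{i,j})$ of sequences define
\[
(\bT x)_{i,1}=R_{i,1}\Delta^{1-i}B_i\sum_{l=1}^{27}x_{l,l},\qquad
(\bT x)_{i,j}=\Delta R_{i,j}\,x_{i,j-1}\quad(j\ge2).
\]
The matrices $\Delta^{1-i}B_i$ and $\Delta$ have order $1$. Each is multiplied on the left by a matrix of Fourier type, except for $B_1=\tau\Pi_1$, which is supported on the one-point block $I_0$. This proves (i). The only component which is mapped into itself is $x_{1,1}$, by $B_1$. This proves (ii).

All our matrices have finitely many non-zero entries in each row and column. Let $V$ be either the space of all sequences on $\N$ or the space of finitely supported ones. Put $z_0=1/\omega$, and let $V_m$ be the space of $V$-valued polynomials in $z$ modulo $(z-z_0)^m$. An element $\sum_{l<m}(z-z_0)^lx^{(l)}$ of $V_m^\Gamma$ is annihilated by $I-z\bT$ precisely when
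\[
(I-z_0\bT)x^{(0)}=0,\qquad(I-z_0\bT)x^{(l)}=\bT x^{(l-1)}\quad(1\le l<m).
\]
These equations place every $x^{(l)}$ in the kernel of $(\bT-\omega)^m$ on $V^\Gamma$, where $\bT$ is invertible. So $x^{(m-1)}$ may be chosen freely in that kernel, and it determines the other terms. The kernel of $(\bT-\omega)^m$ on $V^\Gamma$ is therefore isomorphic to that of $I-z\bT$ on $V_m^\Gamma$.

Write $\bT=JZ+S$. Here $Zx=\sum_lx_{l,l}$, the term $JZ$ gives the components $(i,1)$ of $\bT x$, and the nilpotent matrix $S$ gives the components with $j\ge2$. Then
\[
I-z\bT=(I-zS)(I-U(z)Z),\qquad U(z)=\sum_{i=1}^{27}z^iS^{i-1}J .
\]
We have $ZS^{i-1}J=\Delta^{i-1}R_{i,i}\cdots R_{i,1}\Delta^{1-i}B_i=B_i$, so that $I-ZU(z)=P(z)$. The map $Z$ is an isomorphism from the kernel of $I-U(z)Z$ onto the kernel of $I-ZU(z)$, with inverse $U(z)$. The factors $I-zS$ and $I+zN_t$ have polynomial inverses. By \eqref{poly}, our kernel is thus isomorphic to the kernel of the diagonal matrix $I-zX$ on $V_m$, which has dimension $\#\{n:\lambda_n=\omega\}$. This number is finite and is the same for both choices of $V$. This proves (iii).
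\end{proof}

\begin{thm}\label{THM:conv}
Assume \eqref{range}, and let $L^p$ be infinite-dimensional. If $\cE(\lambda,\tau)<\infty$, then there is an $r$-nuclear operator $T$ on $L^p$ with
\[
\lambda(T)=\lambda,\qquad\Tr T=\tau,\qquad n_r(T)\le C_{p,r}\,\cE(\lambda,\tau).
\]
\end{thm}

\begin{proof}
We may assume $\cE(\lambda,\tau)>0$. By Proposition \ref{PROP:matrix}(i), each row and each column of $\bT$ with index in $\Gamma\times I_k$ has at most $C2^k$ non-zero entries, of modulus at most $C2^{-k/2}\beta_k$. Its norm in $\ell^{\max(p,q)}$ is therefore at most $C2^{-k\alpha}\beta_k$. Expand $\bT$ into rank one operators, by columns if $p>2$ and by rows if $p<2$. By \eqref{beta}, $\bT$ is $r$-nuclear on $\ell^p(\Gamma\times\N)$ with the required bound. Its trace and eigenvalues are given by (ii) and (iii).

Using disjoint sets of finite positive measure, we find contractions $\iota:\ell^p\to L^p$ and $\pi:L^p\to\ell^p$ with $\pi\iota=I$. Then $T=\iota\bT\pi$ has the required properties.
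\end{proof}

Combining the two theorems with Lemma \ref{LEM:hardy}, we obtain:

\begin{cor}\label{COR:class}
Assume \eqref{range}, and let $L^p$ be infinite-dimensional. The pairs $(\lambda,\tau)$ formed by the eigenvalue sequence and the trace of an $r$-nuclear operator on $L^p$ are exactly the following:
\begin{itemize}
\item[(i)] if $\frac1r<1+|\frac12-\frac1p|$, all $\lambda\in\ell^{s,r}$, with arbitrary $\tau\in\C$;
\item[(ii)] if $\frac1r>1+|\frac12-\frac1p|$, all $\lambda\in\ell^{s,r}$, with $\tau=\sum\lambda_n$;
\item[(iii)] if $\frac1r=1+|\frac12-\frac1p|$, all $\lambda\in\ell^{1,r}$ satisfying \eqref{crit}, with $\tau=\sum\lambda_n$.
\end{itemize}
\end{cor}

\begin{ex}
Let $\lambda_n=n^{-1/s}(\log(n+1))^{-t}$ with $t>0$, and assume \eqref{range}. Theorem \ref{THM:JKMR} allows all $t>1/s$. For $r=1$ the sequence actually occurs if and only if $t>1$. For $s=1$ it occurs if and only if $t>1+1/r$, whereas $((-1)^n\lambda_n)$ occurs if and only if $t>1/r$.
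\end{ex}

\begin{rem}\label{REM:rest}
Two cases were left out in \eqref{range}. For $p=2$ the $r$-nuclear operators form the Schatten class $S_r$, by a theorem of Oloff (see \cite{DRT}). The theorems of Weyl and Lidskii, together with diagonal examples, show that the possible pairs are those with $\lambda\in\ell^r$ and $\tau=\sum\lambda_n$.

For $p=r=1$ the possible pairs are those with $\lambda\in\ell^2$ and arbitrary $\tau$. Necessity is Theorem \ref{THM:JKMR}. Conversely, by \cite{KR} every $\lambda\in\ell^2$ is the eigenvalue sequence of a nuclear operator on some Banach space. This operator can be written as $UV$, with $V$ a nuclear map into $\ell^1$. Then $VU$ is nuclear on $\ell^1$ and has the same eigenvalues. To adjust the trace, add a direct summand without non-zero eigenvalues, given by Corollary \ref{COR:class}(i) with $p=1$ and $r=\frac34$. In particular, the exclusion of $p=r=1$ from Theorem \ref{THM:main} is necessary.
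\end{rem}

\section{Applications and examples}\label{SEC:ex}

The condition $[A]_{p,r}<\infty$ refers to one particular nuclear representation, so it might imply more than $r$-nuclearity does. In this section we show that, as a statement about general $L$, Corollary \ref{COR:symb} cannot be improved for any $(p,r)$ in \eqref{range}.

Both examples use the same transfer of the matrix $\bT$. Identify $\Gamma$ with $\{0,\dots,g-1\}$ and put
\[
m_{\gamma,k}=4(g+\gamma)2^k,\qquad\xi(\gamma,n)=m_{\gamma,k}+n\quad(n\in I_k).
\]
The intervals $[m_{\gamma,k},m_{\gamma,k}+2^{k+2})$ are pairwise disjoint. Fix a smooth function $0\le\chi\le1$, supported in $(0,3)$ and equal to $1$ on $[1,2]$. In the examples, $\Z$ is contained in $\mI$ and $\langle\xi\rangle\asymp1+|\xi|$.

\begin{lem}\label{LEM:transfer}
Let $\bT$ and $\beta_k$ be as in Proposition \ref{PROP:matrix}. Suppose that for each $b\in\Gamma\times I_k$, $k\ge0$, we are given a linear combination $f_b$ of the $u_\xi$ with $|\xi|\le C2^k$, with uniformly bounded coefficients, such that
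\begin{equation}\label{transfer}
\widehat{f_b}(\xi(a))=t_{ab}\ \text{ for all } a,\qquad
\|f_b\|_{L^p}\|v_{\xi(b)}\|_{L^q}\le C2^{-k\alpha}\beta_k .
\end{equation}
Then $Af=\sum_b\widehat f(\xi(b))f_b$ is continuous on $C_L^\infty(M)$ and $[A]_{p,r}\le C\cE(\lambda,\tau)$. On $L^p(M)$ we have $\lambda(A)=\lambda$ and $\Tr A=\tau$.
\end{lem}

\begin{proof}
Each seminorm of $f_b$ in $C_L^\infty(M)$ grows at most polynomially in $\xi(b)$, which gives the continuity. We have $Au_{\xi(b)}=f_b$, and $A$ annihilates the other $u_\xi$. So the bound follows from \eqref{beta}, and $\Tr A=\sum_bt_{bb}=\tau$.

Put $\Psi f=(\widehat f(\xi(a)))_a$, and put $\Phi x=\sum_bx_bf_b$ for finitely supported $x$. Since $\Psi A=\bT\Psi$ and $\ker\Psi\subset\ker A$, the map $\Psi$ embeds $\ker(A-\omega)^m$ into $\ker(\bT-\omega)^m$ for $\omega\ne0$. By Proposition \ref{PROP:matrix}(iii), $\Phi$ is defined on the latter space. Since $A\Phi=\Phi\bT$ and $\Psi\Phi=\bT$, it gives an embedding in the opposite direction.
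\end{proof}

\subsection{Non-periodic boundary conditions}
Let $M=[0,1]^d$ and $h\in(0,\infty)^d$. Following \cite[Section 4.1]{DRT}, let $L_h$ be the Laplacian with the conditions
\[
h_jf|_{x_j=0}=f|_{x_j=1},\qquad h_j\partial_jf|_{x_j=0}=\partial_jf|_{x_j=1},\qquad j=1,\dots,d .
\]
Here $u_\xi=h^xe^{2\pi i\xi\cdot x}$ and $v_\xi=h^{-x}e^{2\pi i\xi\cdot x}$ for $\xi\in\Z^d$, where $h^x=\prod_jh_j^{x_j}$. Constants may now depend on $h$, and $[A]_{p,r}^r\asymp\sum_\xi\|\sigma_A(\cdot,\xi)\|_{L^p}^r$.

\begin{thm}
Let $1\le p<\infty$, $0<r\le1$ and $(p,r)\ne(1,1)$. Consider the continuous operators $A$ on $C_{L_h}^\infty(M)$ with $\sum_\xi\|\sigma_A(\cdot,\xi)\|_{L^p}^r<\infty$, acting on $L^p(M)$. The pairs $(\lambda(A),\Tr A)$ are exactly
\begin{itemize}
\item[(i)] those with $\cE(\lambda,\tau)<\infty$, if $p<2$;
\item[(ii)] those with $\lambda\in\ell^r$ and $\tau=\sum\lambda_n$, if $p\ge2$.
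\end{itemize}
\end{thm}

\begin{proof}
(i) Necessity is Corollary \ref{COR:symb}. For the converse, identify $\Z$ with the first coordinate axis of $\Z^d$. Define $f_b$ by replacing each summand \eqref{atom} of the $b$th column of $\bT$ with the function
\[
c\sum_{n\in\Z}\chi(2^{-l}n)\,\zeta^n\,u_{m_{\gamma,l}+n}.
\]
The first condition in \eqref{transfer} holds by the choice of $\chi$ and $m_{\gamma,l}$. Write $\zeta=e^{2\pi iy}$. Summing by parts twice, we see that this function is bounded by
$C|c|2^l(1+2^l\dist(x_1+y,\Z))^{-2}$. Its $L^p$ norm is thus at most $C|c|2^{l(1-1/p)}\le C2^{-k\alpha}\beta_k$. The $v_\xi$ are uniformly bounded, so Lemma \ref{LEM:transfer} applies.

(ii) The hypothesis makes $A$ an $r$-nuclear map from $L^2(M)$ to $L^p(M)\subset L^2(M)$. Hence $A$ has the same eigenvalues and trace on $L^p$ as on $L^2$, and necessity follows from Remark \ref{REM:rest}. For the converse, take a symbol independent of $x$ whose values are the $\lambda_n$.
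\end{proof}

\subsection{Localised eigenfunctions}
The gain for $p>2$ in the last theorem is due to the special form of the eigenfunctions. It disappears for other model operators.

\begin{thm}
On $M=[0,1]$ with periodic boundary conditions there is an elliptic pseudo-differential operator $L$ of order one, with a WZ-system of eigenfunctions, which has the following property. For $2<p<\infty$ and $0<r\le1$, the pairs $(\lambda(A),\Tr A)$ given by continuous operators $A$ on $C_L^\infty(M)$ with $[A]_{p,r}<\infty$ are exactly those with $\cE(\lambda,\tau)<\infty$.
\end{thm}

\begin{proof}
Let $e_\xi(x)=e^{2\pi i\xi x}$, and define $Le_\xi=\psi(\xi)e_\xi$, where
\[
\psi(t)=t+\sum_{\gamma,k}\chi\big(2^{-k}(t-m_{\gamma,k})\big)(m_{\gamma,k}-t).
\]
We have $|\psi^{(j)}(t)|\le C_j(1+|t|)^{1-j}$ and $|\psi(t)|\asymp|t|$. So $L$ is elliptic of order one, and it is self-adjoint. Moreover, $\psi$ is constant on each set $m_{\gamma,k}+I_k$. For $n\in I_k$ and $N=2^k$ put
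\begin{align*}
u_{\xi(\gamma,n)}&=N^{-1/2}\sum_{j\in I_k}e^{-j/N}e^{-2\pi ijn/N}e_{m_{\gamma,k}+j},\\
v_{\xi(\gamma,n)}&=N^{-1/2}\sum_{j\in I_k}e^{j/N}e^{-2\pi ijn/N}e_{m_{\gamma,k}+j},
\end{align*}
and let $u_\xi=v_\xi=e_\xi$ for all other $\xi\in\Z$. These are biorthogonal Riesz bases of eigenfunctions of $L$. Summing the geometric series gives
\[
|u_{\xi(\gamma,n)}(x)|\asymp|v_{\xi(\gamma,n)}(x)|\asymp\frac{N^{1/2}}{1+N\dist(x-n/N,\Z)} .
\]
Thus we have a WZ-system. Since $1<q<2$, we also get $\|v_{\xi(\gamma,n)}\|_{L^q}\le CN^{1/2-1/q}=C2^{-k\alpha}$.

Define $f_b=\sum_at_{ab}u_{\xi(a)}$. Consider a summand \eqref{atom} of the $b$th column, and write $\zeta=e^{2\pi ij/2^l}$ with $j\in I_l$. Its contribution to $f_b$ is
\[
c\sum_{n\in I_l}\zeta^nu_{\xi(\gamma,n)}=c\,2^{l/2}e^{-j/2^l}e_{m_{\gamma,l}+j}.
\]
Hence $\|f_b\|_{L^p}\le C\beta_k$, and \eqref{transfer} holds. Lemma \ref{LEM:transfer} and Corollary \ref{COR:symb} complete the proof.
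\end{proof}

\end{document}
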